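\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ee}{\varepsilon}
\renewcommand{\div}{{\rm div}\,}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\dist}{{\rm dist}}
\def\cA{{\mathcal A}}
\def\cR{{\mathcal R}}
\def\d{\partial}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\title{The sharp interface limit of the order-parameter model,\\ globally in time and for large data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study Rohde's order-parameter model for a compressible liquid-vapour flow with a pressure of Van der Waals type, when the thickness of the interface goes to zero. In dimensions two and three, we prove that weak solutions with bounded energy converge, for all times and up to a subsequence, to a varifold solution of the two-phase incompressible Navier-Stokes or Stokes equations with surface tension, possibly with a Reynolds stress. In the plane, when all the other coefficients of the model are kept fixed, the Reynolds stress can be removed and the limit satisfies the sharp energy inequality. We assume neither smallness, nor regularity of the interface, nor convergence of the energy, so that changes of topology are allowed. The model contains no diffusion of the phases: the equipartition of the interfacial energy is derived from the viscous dissipation alone.
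\end{abstract}

\section{Introduction}
\subsection{Presentation of the systems}

A liquid and its vapour may be separated either by a hypersurface carrying a surface tension, or by a layer of small thickness $\ee$ across which the density varies continuously. The second description keeps its meaning when drops merge or break up. To rely on it, one needs to know that it reproduces the first one as $\ee\to0$, also after such events. We prove a result of this kind for the order-parameter model.

Let $\rho\geq0$ be the density, $u$ the velocity, and
$$
\cA u=\mu\Delta u+(\lambda+\mu)\nabla\div u,\qquad \mu>0,\quad \nu=\lambda+2\mu>0 .
$$
The Navier-Stokes-Korteweg system is the compressible Navier-Stokes system with a non-monotone pressure $P$ and the capillary force $\ee^2\rho\nabla\Delta\rho$. In \cite{Ro}, C. Rohde replaced this force by $\alpha^2\rho\nabla(c-\rho)$, where the order parameter $c$ solves an elliptic equation. We consider his model on the torus $\Omega=\R^d/\mathbb Z^d$, $d\in\{2,3\}$, in the form
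$$
\begin{cases}
\d_t\rho+\div(\rho u)=0,\\
\beta\big(\d_t(\rho u)+\div(\rho u\otimes u)\big)-\cA u+\ee^{-1}\nabla P(\rho)=\ee^{-1}\alpha^2\rho\nabla(c-\rho),\\
\ee^2\Delta c+\alpha^2(\rho-c)=0,
\end{cases}
\leqno{(OP_\ee)}
$$
where $\alpha$ is fixed and $\beta=\beta_\ee\in(0,1]$ has a limit $\beta_0$. Two choices matter most.
\begin{itemize}
\item If $\beta=\ee$, the change of variables $(t,u)\mapsto(t/\ee,\ee u)$ gives back Rohde's system with fixed viscosities, pressure and coupling. This is the original model, observed on the time scale $1/\ee$ on which surface tension moves the interface.
\item If $\beta=1$, the Mach number is of order $\sqrt\ee$ and inertia survives in the limit.
\end{itemize}
In the limit the density should take only two values, $\rho=\rho_-+(\rho_+-\rho_-)\chi$ with $\chi\in\{0,1\}$. One expects
$$
\beta_0\,\rho(\d_tu+u\cdot\nabla u)-\mu\Delta u+\nabla p=\sigma\vec H\,\delta_\Gamma,\qquad \div u=0,\qquad \d_t\chi+u\cdot\nabla\chi=0,
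\leqno{(SI)}
$$
where $\Gamma$ is the interface, $\vec H$ its mean curvature vector and $\sigma>0$ the surface tension.

Most of the analysis of the order-parameter model deals with $\ee$ fixed. F. Charve \cite{Ch} proved global well-posedness near a constant state in critical spaces, as well as convergence to the Korteweg system as $\alpha\to\infty$. We refer to \cite{GLT,CRW} for this last limit near smooth solutions. The limit $\ee\to0$ in the Korteweg system was studied for static states in \cite{HKK} and by formal expansions in \cite{DGKR}. Abels, Daube, Kraus and Kr\"oner \cite{ADKK} justified it for weak solutions under the additional assumption that the energy converges.

More is known for incompressible phase field models, in which the phase variable solves a parabolic equation. Abels and Lengeler \cite{AL}, building on the work of Chen \cite{Chen}, proved global convergence of the Navier-Stokes/Cahn-Hilliard system to varifold solutions. See also \cite{LT} for the Allen-Cahn coupling, and \cite{AFM} for convergence to smooth solutions of $(SI)$. It is also shown in \cite{AL} that the Young-Laplace law can fail if the mobility is too small: the flow distorts the transition profile, and the gradient part of the energy no longer balances the potential part.

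In $(OP_\ee)$ there is no mobility at all. The energy inequality gives no bound on the chemical potential, which is the starting point of \cite{Chen,AL}, and the density may vanish or be unbounded. To our knowledge, no unconditional global convergence to a flow with surface tension was known for a liquid-vapour model of this type.

\subsection{Statement of the results}

We make the following assumptions.
\begin{enumerate}
\item[(H1)] $P\in C^1([0,\infty))\cap C^\infty((0,\infty))$, $P(0)=0$, and $\rho^{1-\gamma}P'(\rho)$ has a finite positive limit at infinity for some $\gamma\geq2$.
\item[(H2)] There is a function $W\geq0$ on $(0,\infty)$ with $\rho W''=P'$, which vanishes exactly at two points $\rho_-<\rho_+$, and $W''(\rho_\pm)>0$.
\item[(H3)] $Q(\rho)=P(\rho)+\frac{\alpha^2}2\rho^2$ satisfies $Q'>0$ on $[0,\infty)$.
\end{enumerate}
The densities $\rho_\pm$ are the Maxwell states, and their ratio is arbitrary. Condition (H3) says that the first order part of the model is hyperbolic. A subcritical Van der Waals law, continued with polynomial growth beyond some density larger than $\rho_+$, satisfies (H1)--(H3) when $\alpha$ is large enough. We set
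\begin{equation}\label{defF}
F(c)=\min_{\rho\geq0}\Big(W(\rho)+\frac{\alpha^2}2(\rho-c)^2\Big),\qquad \sigma=\int_{\rho_-}^{\rho_+}\sqrt{2F(c)}\,dc,
\end{equation}
$$
e_\ee=\frac\ee2|\nabla c|^2+\frac1\ee\Big(W(\rho)+\frac{\alpha^2}2(\rho-c)^2\Big),\qquad
\mathcal E_\ee=\int_\Omega\Big(\frac\beta2\rho|u|^2+e_\ee\Big)dx .
$$

\begin{defi}
A weak solution of $(OP_\ee)$ with data $(\rho_{0,\ee},m_{0,\ee})$ is a distributional solution such that $0\leq\rho\in C_w(\R_+;L^\gamma)$, $u\in L^2_{loc}(\R_+;H^1)$, $\rho u\in C_w(\R_+;L^{4/3})$, $(\rho,\rho u)(0)=(\rho_{0,\ee},m_{0,\ee})$, and for almost every $t$,
\begin{equation}\label{energy}
\mathcal E_\ee(t)+\int_0^t\!\!\int_\Omega\big(\mu|\nabla u|^2+(\lambda+\mu)(\div u)^2\big)\leq\mathcal E_\ee(0).
\end{equation}
\end{defi}
For fixed $\ee$, the system is the compressible Navier-Stokes system with the increasing pressure $Q$ and a compact force, and such solutions are provided by the method of \cite{Li,FNP}. See \cite{Ha,OW} for the non-local and parabolic versions of the model. Our results concern any family of weak solutions, however they were obtained.

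\begin{defi}\label{defvar}
A varifold solution of $(SI)$ with Reynolds stress, with data $(\chi_0,m_0,\mathcal E_0)$, consists of
\begin{itemize}
\item $\chi\in L^\infty(\R_+;BV(\Omega;\{0,1\}))\cap C(\R_+;L^1)$ and $u\in L^2_{loc}(\R_+;H^1)$,
\item nonnegative measures $V_t$ on $\Omega\times\Sph^{d-1}$ and positive semidefinite matrix-valued measures $\cR_t$ on $\Omega$, weakly measurable in $t$,
\end{itemize}
such that, with $\rho=\rho_-+(\rho_+-\rho_-)\chi$:
\begin{enumerate}
\item[(i)] $\div u=0$, $\d_t\chi+\div(\chi u)=0$ and $\chi(0)=\chi_0$.
\item[(ii)] $\int_{\Sph^{d-1}}s\,V_t(\cdot,ds)=\sigma\nabla\chi(t)$ for almost every $t$.
\item[(iii)] For every divergence-free $\varphi\in C_c^\infty([0,\infty)\times\Omega)$,
\begin{multline*}
\int_\Omega m_0\cdot\varphi(0)+\int_0^\infty\!\!\int_\Omega\big(\beta_0\rho u\cdot\d_t\varphi+\beta_0\rho u\otimes u:\nabla\varphi-\mu\nabla u:\nabla\varphi\big)\\
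=\int_0^\infty\Big(\int(I-s\otimes s):\nabla\varphi\,dV_t-\int\nabla\varphi:d\cR_t\Big)dt .
\end{multline*}
\item[(iv)] For almost every $t$,
$$
\frac{\beta_0}2\int_\Omega\rho|u|^2+V_t(\Omega\times\Sph^{d-1})+\frac12\tr\cR_t(\Omega)+\mu\int_0^t\!\!\int_\Omega|\nabla u|^2\leq\mathcal E_0 .
$$
\end{enumerate}
When $\cR=0$ we simply speak of a varifold solution.
\end{defi}
For $\cR=0$ this is the notion of Plotnikov \cite{Pl} and Abels \cite{Ab}, whose weak-strong uniqueness is studied in \cite{FH}. The stress $\cR$ enters the momentum and the energy exactly as a defect of the convective term does.

\begin{thm}\label{th1}
Let $d\in\{2,3\}$ and assume (H1)--(H3). Let $(\rho_\ee,u_\ee,c_\ee)$ be weak solutions of $(OP_\ee)$, with $\ee\to0$ and $\beta_\ee\to\beta_0\in[0,1]$, such that
$$
\sup_\ee\Big(\mathcal E_\ee(0)+\Big|\int_\Omega m_{0,\ee}\Big|\Big)<\infty .
$$
Then along a subsequence, for every $T>0$,
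$$
\sup_{t\leq T}\|\rho_\ee(t)-\rho_--(\rho_+-\rho_-)\chi(t)\|_{L^2}\to0,\qquad u_\ee\rightharpoonup u\ \mbox{ in }L^2(0,T;H^1).
$$
Moreover there exist $V$ and $\cR$ such that $(\chi,u,V,\cR)$ is a global varifold solution of $(SI)$ with Reynolds stress. The surface tension is given by \eqref{defF}, and the data are $\chi_0=\chi(0)$, the weak limit $m_0$ of $\beta_\ee m_{0,\ee}$, and $\mathcal E_0=\lim\mathcal E_\ee(0)$.
\end{thm}

The second result applies in particular to the original model, $\beta_\ee=\ee$.

\begin{thm}\label{th2}
Assume in addition that $d=2$ and $\beta_\ee=O(\ee)$. Then one can take $\cR=0$: the limit is a global varifold solution of the two-phase Stokes system with surface tension. The weight measure of $V_t$ can be taken equal to the limit of the energy densities $e_\ee$.
\end{thm}

\begin{rem}
Every set of finite perimeter is an admissible initial phase, with the exact energy. Indeed, $c$ minimizes $\int e_\ee$ for given $\rho$. Let $\tilde c_\ee$ be a Modica-Mortola recovery sequence for $\chi_0$ and the potential $F$, with values in $[\rho_-,\rho_+]$ (see \cite{Mo2}). Let $\rho_{0,\ee}$ be the minimizer in \eqref{defF} for $c=\tilde c_\ee$, and let $m_{0,\ee}=\rho_{0,\ee}u_0$ with $u_0\in L^2$. Then $\mathcal E_0=\frac{\beta_0}2\int\rho_0|u_0|^2+\sigma|\nabla\chi_0|(\Omega)$.
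\end{rem}

\begin{rem}
By (ii), the mass of $V_t$ is at least $\sigma$ times the perimeter. If the energy balance of $(SI)$ holds for the limit as an equality, then (iv) forces $\cR=0$ and $V_t=\sigma|\nabla\chi|\otimes\delta_{\nabla\chi/|\nabla\chi|}$. In that case (iii) is the usual weak form of $(SI)$.
\end{rem}

\begin{rem}
We do not know whether $\cR$ can be removed when $d=3$ or when $\beta_\ee\gg\ee$. In these cases it may account for acoustic waves, or for regions where the interface is packed down to the scale $\ee$. Our estimates are not uniform as $\alpha\to\infty$, and we make no claim about the local Korteweg system.
\end{rem}

\subsection{Outline of the paper}

Section 2 contains the proof of Theorem \ref{th1}. Its main step is the equipartition of energy outside a set of small perimeter (Proposition \ref{equi}). On space and time scales of size $\ee$, the viscous dissipation is negligible near most points. We show that the momentum equation then forces the order parameter to be close to an entire solution of $\Delta c=F'(c)$, to which the results of Modica \cite{Mo1,Mo3} apply. Strong convergence of the rescaled density follows from the effective flux argument of Lions \cite{Li}. The use of a monotonicity formula to control the discrepancy goes back to \cite{Il,HT}.

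In Section 3 we prove Theorem \ref{th2}. In the plane the exceptional set has small projections, and suitable shear flows show that its stress acts only as a pressure. This is in the spirit of concentration-cancellation \cite{DM}. The appendix gathers the facts on entire solutions and a compactness lemma.

\section{Proof of Theorem \ref{th1}}

We drop the index $\ee$ when no confusion is possible. Constants may depend on $P$, $\alpha$, $\mu$, $\lambda$ and on the bound assumed in Theorem \ref{th1}.

\subsection{Effective potential}

By (H3) we have $P'(0)>0$. Hence $W$ extends continuously to $0$ and $W'(0^+)=-\infty$, so that $W(0)>0$. Together with (H1) and (H2), this gives
\begin{equation}\label{Wbounds}
\dist(\rho,\{\rho_\pm\})^2\leq CW(\rho),\qquad \rho+\rho^2\leq CQ(\rho)\leq C'(1+W(\rho)).
\end{equation}
The function $h(\rho)=W'(\rho)+\alpha^2\rho$ satisfies $\rho h'=Q'>0$ and is a diffeomorphism from $(0,\infty)$ onto $\R$. The minimum in \eqref{defF} is therefore reached only at $\varrho(c)=h^{-1}(\alpha^2c)$. Thus $F$ is smooth, $F(\rho_\pm)=0$, and
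\begin{equation}\label{Fbounds}
F'(c)=\alpha^2(c-\varrho(c))=W'(\varrho(c)),\qquad \dist(c,\{\rho_\pm\})^2\leq CF(c)\leq C'(1+c^2).
\end{equation}
In particular $F'\geq0$ on some half-line $[C_0,\infty)$.

Let $\psi$ be the primitive of $\sqrt{2F}\,{\bf 1}_{(\rho_-,\rho_+)}$ that vanishes at $\rho_-$, so that $0\leq\psi\leq\sigma$. We define
$$
p_\ee=\sqrt{2F(c)}\,|\nabla c|,\qquad \xi_\ee=\big|\,\ee|\nabla c|^2-p_\ee\big| .
$$
The quantity $\xi_\ee$ measures the failure of equipartition. Almost everywhere,
\begin{equation}\label{MM}
|\nabla\psi(c)|\in\{0,p_\ee\},\qquad p_\ee\leq\frac\ee2|\nabla c|^2+\frac{F(c)}\ee\leq e_\ee,\qquad \xi_\ee\leq2e_\ee .
\end{equation}

\subsection{Uniform estimates and compactness}

The equation for $c$ gives $c\geq0$ and
$$
\alpha^2\rho\nabla c=\frac12\nabla\big(\alpha^2c^2+\ee^2|\nabla c|^2\big)-\ee^2\div(\nabla c\otimes\nabla c).
$$
Hence, for $\varphi$ Lipschitz and divergence-free and for all $t_1<t_2$,
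\begin{equation}\label{weakmom}
\beta\Big[\int_\Omega\rho u\cdot\varphi\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int_\Omega\beta\rho u\cdot\d_t\varphi+\big(\beta\rho u\otimes u-\mu\nabla u+\ee\nabla c\otimes\nabla c\big):\nabla\varphi .
\end{equation}
By \eqref{energy} and \eqref{Wbounds}, $\rho$ is bounded in $L^\infty(L^2)$, its mass is at least $\rho_-/2$ for small $\ee$, and $\nabla u$ is bounded in $L^2(L^2)$. The total momentum is conserved, and the mean $\bar u$ of $u$ satisfies $|\bar u|\int\rho\leq|\int\rho u|+\|\rho\|_{L^2}\|u-\bar u\|_{L^2}$. Therefore
\begin{equation}\label{ubounds}
\|u\|_{L^2(0,T;H^1)}+\|\sqrt\rho\,u\|_{L^2(0,T;L^2)}+\|\rho u\|_{L^2(0,T;L^1)}\leq C_T .
\end{equation}
Since $\rho\in L^2_{loc}$ and $u\in L^2_{loc}(H^1)$, the continuity equation can be renormalized \cite{DL,Li}. If $b\in C^1([0,\infty))$ and both $b$ and $\rho b'$ are bounded, then
\begin{equation}\label{renorm}
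\d_tb(\rho)+\div(b(\rho)u)+(\rho b'(\rho)-b(\rho))\div u=0 .
\end{equation}

\begin{lem}\label{comp}
Along a subsequence, the convergences stated in Theorem \ref{th1} hold, $\psi(c_\ee)\to\sigma\chi$ in $L^\infty_{loc}(L^2)$, and $(\chi,u)$ has the regularity and property (i) of Definition \ref{defvar}.
\end{lem}
\textbf{Proof:} The function $c\mapsto c-\rho_--(\rho_+-\rho_-)\psi(c)/\sigma$ is Lipschitz and vanishes at $\rho_\pm$. By \eqref{Fbounds} and the energy bound,
$$
\|\rho_\ee-\rho_--(\rho_+-\rho_-)\psi(c_\ee)/\sigma\|_{L^\infty(L^2)}\leq C\sqrt\ee .
$$
By \eqref{MM}, $\psi(c_\ee)$ is bounded in $L^\infty(BV\cap L^\infty)$. If $\eta_\ell$ is a mollifier in space, we get $\|\rho_\ee-\eta_\ell*\rho_\ee\|_{L^2}\leq C(\sqrt\ell+\sqrt\ee)$, for every $t$ by weak continuity. By \eqref{ubounds}, $\eta_\ell*\rho_\ee$ is equicontinuous in time. So a subsequence of $\rho_\ee$ converges in $L^2$, locally uniformly in time. The limit takes only the values $\rho_\pm$ because $\int W(\rho_\ee)\leq C\ee$.

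Choose $b$ in \eqref{renorm} with $b(\rho_\pm)=0$ and $\rho_\pm b'(\rho_\pm)=1$. In the limit we find $\div u=0$. The limit of the continuity equation then gives (i). $\blacksquare$

\subsection{Reformulation at the scale of the interface}

Fix any $t_0=t_0(\ee)\in[0,\ee)$, and set $t_k=t_0+k\ee$ and $J_k=(t_k,t_{k+1})$ for $k\geq0$. Given $k$ and $x\in\Omega$, consider the functions
$$
(\tau,y)\in(0,1)\times\R^d\longmapsto(\rho,u,c)(t_k+\ee\tau,x+\ee y).
$$
In this subsection and the next one, we denote them again by $(\rho,u,c)$. They solve
\begin{equation}\label{cell}
\begin{cases}
\d_\tau\rho+\div(\rho u)=0,\qquad -\Delta c+\alpha^2c=\alpha^2\rho,\\
\nabla Q(\rho)-\alpha^2\rho\nabla c=\cA u-\beta\ee\big(\d_\tau(\rho u)+\div(\rho u\otimes u)\big).
\end{cases}
\end{equation}
Let $e$ and $\xi$ be given by the formulas for $e_\ee$ and $\xi_\ee$ with $\ee=1$, and let $\omega(y)=(1+|y|)^{-d-1}$. We define
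$$
E_R=\int_0^1\!\!\int_{B_R}e,\qquad Z_R=\int_0^1\!\!\int_{B_R}\xi,\qquad
\bar E=\int_0^1\!\!\int_{\R^d}\omega e,\qquad \bar D=\int_0^1\!\!\int_{\R^d}\omega|\nabla u|^2 .
$$
We say that $(k,x)$ is \emph{$\Lambda$-regular} if
\begin{equation}\label{regular}
\int_0^1\!\!\int_{B_1}|u|^2\leq\Lambda\qquad\mbox{and}\qquad E_{2^j}\leq\Lambda(1+j)^2\,2^{j(d-1)}\quad\mbox{for all }j\geq0\mbox{ with }2^j\ee\leq1 .
\end{equation}

\begin{prop}\label{alt}
For all $\Lambda,\theta>0$ there is a constant $C_{\Lambda,\theta}$, independent of $\ee$ and $t_0$, such that at every $\Lambda$-regular point at least one of the following holds:
\begin{enumerate}
\item[(a)] $Z_1\leq\theta\bar E+C_{\Lambda,\theta}(\bar D+\ee^2)$;
\item[(b)] $Z_{5R}\leq\theta E_R$ for some $R$ with $1\leq R\leq1/(10\ee)$.
\end{enumerate}
\end{prop}

\subsection{Proof of Proposition \ref{alt}}

Suppose that the statement is false. We obtain a sequence $(\rho_n,u_n,c_n)$ of solutions of \eqref{cell} that satisfy \eqref{regular}, violate (b), and are such that
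\begin{equation}\label{contra}
Z_1^n>\theta a_n^2+n\delta_n^2,\qquad\mbox{where }a_n^2=\bar E^n,\quad\delta_n^2=\bar D^n+\ee_n^2 .
\end{equation}
Since $Z_1^n\leq2E_1^n\leq\min(2\Lambda,Ca_n^2)$, we have $\delta_n\to0$ and $\delta_n=o(a_n)$. In particular $\ee_n\to0$. Up to a subsequence, either $a_n\geq a>0$ or $a_n\to0$.

\subsubsection{The velocity terms}

Here all the norms are taken on $(0,1)\times B_R$ with $R$ fixed and $n$ large, and constants may depend on $R$ and $\Lambda$. Write $u_n=U_n(\tau)+u_n'$, where $U_n$ is the mean of $u_n$ over $B_1$. Then
$$
\|U_n\|_{L^2(0,1)}\leq C,\qquad \|u_n'\|_{L^2(L^6)}+\|\nabla u_n\|_{L^2(L^2)}\leq C\delta_n .
$$
By \eqref{regular} and \eqref{Wbounds}, $\rho_n$, $c_n$ and $\nabla c_n$ are bounded in $L^2(L^2)$, and $Q(\rho_n)$ is bounded in $L^1(L^1)$. Thus $\rho_nu_n$ is bounded in $L^1(L^1)$, and the continuity equation gives
\begin{equation}\label{mass}
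\|\rho_n\|_{L^\infty(L^1)}\leq C .
\end{equation}
The global energy bound gives $\|\rho_n\|_{L^\infty(L^2)}\leq C\ee_n^{(1-d)/2}\leq C/\ee_n$. By interpolation, $\ee_n\|\rho_n\|_{L^\infty(L^{5/3})}\leq C\ee_n^{1/5}$. Consequently
\begin{equation}\label{inertia}
\ee_n\rho_nu_n\to0\ \mbox{ in }L^2(L^{6/5}),\qquad \ee_n\rho_n|u_n|^2\to0\ \mbox{ in }L^1(L^{15/14}).
\end{equation}
In $L^1(L^1)$ we have the better bounds $\|\ee_n\rho_nu_n\|\leq C\ee_n$ and
$$
\|\ee_n\rho_n|u_n|^2\|\leq2\ee_n\|\rho_n\|_{L^\infty(L^1)}\|U_n\|_{L^2}^2+2\ee_n\|\rho_n\|_{L^\infty(L^{3/2})}\|u_n'\|^2_{L^2(L^6)}\leq C\delta_n .
$$
Hence, when tested against a fixed smooth compactly supported function,
\begin{equation}\label{static}
\nabla Q(\rho_n)-\alpha^2\rho_n\nabla c_n=O(\delta_n).
\end{equation}

\subsubsection{First case: $a_n\geq a>0$}

By \eqref{regular} and Lemma \ref{ell} of the appendix, we may assume that $c_n\to c$ in $L^2(0,1;H^1_{loc})$ and $\rho_n\rightharpoonup\rho$ in $L^2(0,1;L^2_{loc})$.

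\medskip\noindent\emph{Step 1: strong convergence of the density.} Let $b$ be as in \eqref{renorm}, with $|b|\leq1$. Let $\vartheta\in C_c^\infty(0,1)$ and $\zeta\in C_c^\infty(\R^d)$ be nonnegative, and let $0<\ell<1$. Set
$$
b_n=b(\rho_n),\qquad f_n=b_n-\eta_\ell*b_n,\qquad v_n=\nabla\Delta^{-1}(\zeta f_n).
$$
The kernel of $\nabla\Delta^{-1}$ belongs to $W^{1/2,1}_{loc}$, so $|v_n|\leq C\ell^{1/2}$ on the support of $\zeta$, with $C$ independent of $b$. By the Calder\'on-Zygmund theorem and \eqref{renorm}, $\nabla v_n$ is bounded in $L^\infty(L^{15})$ and $\d_\tau v_n$ is bounded in $L^2(L^6_{loc})$.

We test the momentum equation in \eqref{cell} with $\vartheta\zeta v_n$. This is justified by mollification, because this field and its divergence $\vartheta(\zeta^2f_n+\nabla\zeta\cdot v_n)$ are bounded. The viscous term is $O(\delta_n)$, and the inertial terms go to zero by \eqref{inertia}. The terms $Q(\rho_n)\nabla\zeta\cdot v_n$ and $\zeta\rho_n\nabla c_n\cdot v_n$ are $O(\ell^{1/2})$ in $L^1$. We are left with
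\begin{equation}\label{flux}
\limsup_{n\to\infty}\Big|\iint\vartheta\zeta^2Q(\rho_n)\,(b_n-\eta_\ell*b_n)\Big|\leq C\ell^{1/2},
\end{equation}
where $C$ depends neither on $b$ nor on $\ell$.

First take $0\leq b\leq1$, with $b=0$ on $[0,K]$ and $b=1$ on $[2K,\infty)$. By \eqref{mass}, $\eta_\ell*b_n\leq C\ell^{-d}/K$ on the support of $\zeta$. Therefore
$$
\limsup_{n\to\infty}\iint\vartheta\zeta^2Q(\rho_n){\bf 1}_{\{\rho_n>2K\}}\leq C\ell^{1/2}+C\ell^{-d}/K .
$$
Letting $K\to\infty$ and then $\ell\to0$, we see that $Q(\rho_n)$ is locally equi-integrable.

Next take $b(\rho)=\rho/(1+\rho)$, and denote weak limits by a bar. By \eqref{renorm} and Ascoli's theorem, $\eta_\ell*b_n\to\eta_\ell*\bar b$ locally uniformly. Letting $\ell\to0$ in \eqref{flux}, we obtain $\overline{Qb}=\overline Q\,\overline b$. Both $Q$ and $b$ are strictly increasing, so the Young measure of $\rho_n$ is a Dirac mass almost everywhere. Up to a subsequence, $\rho_n\to\rho$ almost everywhere and $Q(\rho_n)\to Q(\rho)$ in $L^1_{loc}$.

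\medskip\noindent\emph{Step 2: identification of the limit.} By \eqref{static}, for almost every $\tau$,
\begin{equation}\label{limit}
\nabla Q(\rho)=\alpha^2\rho\nabla c,\qquad-\Delta c+\alpha^2c=\alpha^2\rho\qquad\mbox{in }\R^d .
\end{equation}
Let $e$, $E_R$ and $Z_R$ now refer to $(\rho,c)$. By Fatou's lemma $E_R\leq\liminf E^n_R$, so that $E_{2^j}\leq\Lambda(1+j)^22^{j(d-1)}$ for all $j\geq0$. A second use of Fatou's lemma gives, for almost every $\tau$,
\begin{equation}\label{thin}
\liminf_{R\to\infty}R^{-d}\int_{B_R}e(\tau,y)\,dy=0 .
\end{equation}
Fix such a time. All the following spaces are local. From $\rho\in L^2$ we get $\nabla c\in L^6$, hence $Q(\rho)\in W^{1,3/2}\subset L^3$. Then $\rho\in L^6$ by \eqref{Wbounds}, so that $c\in W^{2,6}\subset C^1$ and $Q(\rho)\in W^{1,6}$.

By \eqref{Wbounds} and \eqref{limit}, $|\nabla Q(\rho)|\leq CQ(\rho)|\nabla c|$. Thus $\log(Q(\rho)+\eta)$ is locally Lipschitz uniformly in $\eta>0$, and $\rho$ is either positive everywhere or identically zero. The second possibility contradicts \eqref{thin}, since $W(0)>0$. We may therefore divide \eqref{limit} by $\rho$, and we find that
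$$
h(\rho)-\alpha^2c=W'(\rho)+\alpha^2(\rho-c)
$$
is constant in $y$. By \eqref{thin} there is a sequence of points along which $W(\rho)\to0$ and $\rho-c\to0$, so this constant is zero. It follows that $\rho=\varrho(c)$ and, by \eqref{Fbounds},
$$
\Delta c=F'(c),\qquad e=\frac12|\nabla c|^2+F(c).
$$
In particular $c$ is smooth in $y$. Taking $C_0\geq\rho_+$, the function $(c-C_0)_+$ is subharmonic and its square is at most $Ce$. It vanishes by \eqref{thin} and the mean value inequality. Hence $0\leq c\leq C_0$.

\medskip\noindent\emph{Step 3: conclusion.} We apply Proposition \ref{modica} of the appendix for almost every $\tau$, and integrate in $\tau$. The function $\Theta(R)=R^{1-d}E_R$ is nondecreasing, and
$$
R^{1-d}Z_{5R}\leq C\big(\Theta(8R)-\Theta(5R)\big)\leq C\big(\Theta(8R)-\Theta(R)\big).
$$
Since $c_n\to c$ in $L^2(H^1_{loc})$ and $\sqrt F$ grows at most linearly, $Z_R^n\to Z_R$ for every $R$. By \eqref{contra}, $Z_1\geq\theta a^2$, so $\Theta(1)>0$. On the other hand $\Theta(2^j)\leq\Lambda(1+j)^2$, which implies $\inf_j\Theta(2^{j+3})/\Theta(2^j)=1$. We can thus find $R=2^j$ with $Z_{5R}<\theta E_R$. For large $n$ this gives $Z^n_{5R}\leq\theta E_R^n$, which is (b). This is a contradiction.

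\subsubsection{Second case: $a_n\to0$}

Now $E_R^n\leq(1+R)^{d+1}a_n^2$ for every $R$. Let $\phi\in C_c^\infty(B_1)$ be nonnegative with integral one, and let $\hat\rho_n(\tau)=\int\phi\rho_n$. The energy controls $\nabla c_n$ and $\rho_n-c_n$. By the Poincar\'e inequality, there is $N=N(d)$ such that for all $R\geq1$,
$$
\|\rho_n-\hat\rho_n\|_{L^2((0,1)\times B_R)}+\|c_n-\hat\rho_n\|_{L^2((0,1)\times B_R)}\leq CR^Na_n .
$$
With \eqref{Wbounds}, this also gives $\|\dist(\hat\rho_n,\{\rho_\pm\})\|_{L^2(0,1)}\leq Ca_n$. Moreover
$$
\frac{d\hat\rho_n}{d\tau}=\int(\rho_n-\hat\rho_n)\,u_n\cdot\nabla\phi-\hat\rho_n\int\phi\,\div u_n .
$$
By \eqref{mass}, the total variation of $\hat\rho_n$ is at most $C(a_n+\delta_n)\leq Ca_n$. Along a subsequence there is therefore $\rho_*\in\{\rho_-,\rho_+\}$ such that $\sup_\tau|\hat\rho_n-\rho_*|\leq Ca_n$.

Set $r_n=(\rho_n-\rho_*)/a_n$ and $q_n=(c_n-\rho_*)/a_n$. They satisfy
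$$
-\Delta q_n+\alpha^2q_n=\alpha^2r_n,\qquad\d_\tau r_n=-\div(r_nu_n)-\rho_*a_n^{-1}\div u_n .
$$
Lemma \ref{ell} applies. We may assume that $q_n\to q$ in $L^2(H^1_{loc})$ and $r_n\rightharpoonup r$ in $L^2(L^2_{loc})$, where $q$ and $r$ have polynomial growth. By \eqref{Wbounds},
$$
|Q(\rho)-Q(\rho_*)-Q'(\rho_*)(\rho-\rho_*)|\leq C\big((\rho-\rho_*)^2+W(\rho)\big),
$$
and at $\rho=\rho_n$ the right-hand side is $O(a_n^2)$ in $L^1_{loc}$. Dividing \eqref{static} by $a_n$, we obtain $Q'(\rho_*)\nabla r=\alpha^2\rho_*\nabla q$. Since $r=q-\alpha^{-2}\Delta q$, this reads
$$
\big(P'(\rho_*)-\alpha^{-2}Q'(\rho_*)\Delta\big)\nabla q=0 .
$$
Both $P'(\rho_*)=\rho_*W''(\rho_*)$ and $Q'(\rho_*)$ are positive, and $\nabla q$ is tempered. Hence $\nabla q=0$, that is $\|\nabla c_n\|_{L^2((0,1)\times B_1)}=o(a_n)$. With norms on the same set,
$$
Z_1^n\leq\|\nabla c_n\|_{L^2}^2+(2E_1^n)^{1/2}\|\nabla c_n\|_{L^2}=o(a_n^2).
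$$
This contradicts \eqref{contra}, and Proposition \ref{alt} is proved. $\blacksquare$

\subsection{Equipartition of the energy}

We return to the original variables.

\begin{prop}\label{equi}
For any choice of $t_0(\ee)$, there are functions $g_\ee:\R_+\times\Omega\to[0,1]$, Lipschitz in $x$ and independent of $t$ on each $J_k$, such that for every $T>0$,
$$
\int_0^T\|g_\ee\|_{W^{1,1}(\Omega)}\,dt\to0\qquad\mbox{and}\qquad\int_0^T\!\!\int_{\{g_\ee<1\}}\xi_\ee\,dx\,dt\to0 .
$$
\end{prop}
\textbf{Proof:} Fix $\Lambda$ first. Let $\phi\in C_c^\infty(B_2)$ be nonnegative and equal to $1$ on $B_1$, and let $\phi_r=\phi(\cdot/r)$. Write $\langle f\rangle_k=\ee^{-1}\int_{J_k}f\,dt$. Convolving on $\R^d$, we set
$$
G_k=\frac{\ee^{-d}}\Lambda\,\phi_\ee*\langle|u|^2\rangle_k+\frac1\Lambda\sum_{j\geq0,\ 2^j\ee\leq1}\frac{(2^j\ee)^{1-d}}{(1+j)^2}\,\phi_{2^j\ee}*\langle e_\ee\rangle_k .
$$
Define $g=\min(1,G_k)$ on $J_k$, and $g=1$ for $t<t_0$. If $G_k(x)<1$, then $(k,x)$ is $\Lambda$-regular. For $r\leq1$ we have $\|\phi_r*f\|_{W^{1,1}}\leq Cr^{d-1}\|f\|_{L^1}$, and also $\||u|^2\|_{W^{1,1}}\leq C\|u\|_{H^1}^2$. Thus
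\begin{equation}\label{gsmall}
\int_0^T\|g\|_{W^{1,1}}\,dt\leq\ee+\frac{C_T}\Lambda .
\end{equation}

Fix $\theta>0$ and $k$. Among the $\Lambda$-regular points that satisfy (a), choose a maximal $\ee$-separated family $(x_i)$. It has at most $C\ee^{-d}$ elements, and the balls $B(x_i,\ee)$ cover all these points. The sum of the functions $\omega((\cdot-x_i)/\ee)$ and of their periodic translates is bounded by a constant. Summing (a) over $i$ and undoing the scaling, we get
$$
\int_{J_k}\int_{\bigcup B(x_i,\ee)}\xi_\ee\leq C\theta\int_{J_k}\int_\Omega e_\ee+CC_{\Lambda,\theta}\Big(\ee\int_{J_k}\int_\Omega|\nabla u|^2+\ee^2\Big).
$$
For the points that satisfy (b), Vitali's lemma gives disjoint balls $B(x_i',\ee R_i)$ whose fivefold enlargements cover them. Their contribution is at most $\theta\int_{J_k}\int_\Omega e_\ee$. Summing over $k$,
$$
\int_0^T\!\!\int_{\{g<1\}}\xi_\ee\leq C_T\big(\theta+C_{\Lambda,\theta}\,\ee\big).
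$$
As $\theta$ is arbitrary, the left-hand side goes to zero for each fixed $\Lambda$ and $T$. In view of \eqref{gsmall}, it remains to let $\Lambda=\Lambda_\ee$ go to infinity slowly enough. $\blacksquare$

\subsection{End of the proof of Theorem \ref{th1}}

Take $t_0=0$. Let $n_\ee=\nabla c/|\nabla c|$, with an arbitrary unit value where $\nabla c=0$, and define
$$
v_\ee=(1-g_\ee)|\nabla\psi(c)|,\qquad V_\ee=v_\ee\,dx\otimes\delta_{n_\ee},\qquad \cR_\ee=(\ee|\nabla c|^2-v_\ee)\,n_\ee\otimes n_\ee .
$$
These measures are bounded uniformly in time. Along a subsequence they converge weakly-$*$ to $V_t\,dt$ and $\cR^1_t\,dt$. By construction, $\ee\nabla c\otimes\nabla c$ converges to $\int s\otimes s\,V_t(\cdot,ds)+\cR_t^1$.

The first moment of $V_\ee$ is
$$
(1-g_\ee)\nabla\psi(c)=\nabla\psi(c)-\nabla(g_\ee\psi(c))+\psi(c)\nabla g_\ee .
$$
By Lemma \ref{comp} and Proposition \ref{equi}, it converges to $\sigma\nabla\chi$ in the sense of distributions. This is (ii).

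Next, $\ee|\nabla c|^2-v_\ee\geq(1-g_\ee)(\ee|\nabla c|^2-p_\ee)\geq-(1-g_\ee)\xi_\ee$. By Proposition \ref{equi}, $\cR^1$ is positive semidefinite.

For the energy, put $X^2=\ee|\nabla c|^2/2$ and $Y^2=F(c)/\ee$, with $X,Y\geq0$. Then $p_\ee=2XY$ and $\xi_\ee=2X|X-Y|$, so that $p_\ee/2-Y^2=Y(X-Y)\leq\xi_\ee/2$. Hence
\begin{equation}\label{budget}
v_\ee+\frac12\tr\cR_\ee\leq X^2+\frac12(1-g_\ee)p_\ee\leq e_\ee+\frac12(1-g_\ee)\xi_\ee .
\end{equation}

Finally, by \eqref{ubounds} and Lemma \ref{comp}, $\sqrt{\rho_\ee}\,u_\ee\rightharpoonup\sqrt\rho\,u$ in $L^2_{loc}$ and $\rho_\ee u_\ee\rightharpoonup\rho u$. After a further extraction,
$$
\beta_\ee\rho_\ee u_\ee\otimes u_\ee\rightharpoonup\beta_0\rho u\otimes u+\cR^2,\qquad\cR^2\geq0 .
$$
By \eqref{energy}, $\cR^2$ is bounded uniformly in time, and $\beta_\ee m_{0,\ee}$ is bounded in $L^{4/3}$. Set $\cR=\cR^1+\cR^2$. Passing to the limit in \eqref{weakmom} gives (iii), because $I:\nabla\varphi=0$. To obtain (iv), multiply \eqref{energy} by a nonnegative test function of $t$, and use \eqref{budget} and the weak lower semicontinuity of the dissipation. $\blacksquare$

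\section{Removal of the Reynolds stress (Theorem \ref{th2})}

Here $d=2$ and $\beta_\ee\leq C\ee$. By \eqref{ubounds}, $\beta_\ee\rho_\ee|u_\ee|^2\to0$ in $L^1_{loc}$. Along the subsequence we may assume that
$$
e_\ee\rightharpoonup\mathfrak e=\mathfrak e_t\,dt,\qquad \ee\nabla c_\ee\otimes\nabla c_\ee\rightharpoonup M=M_t\,dt .
$$
We look for a varifold with weight $\mathfrak e_t$ and first moment $\sigma\nabla\chi$, whose second moment differs from $M_t$ by a multiple of the identity. We find it by duality.

Call a pair $(z,A)$, made of a vector and a traceless symmetric matrix, \emph{admissible} if $z\cdot s+As\cdot s\leq1$ for all $s\in\Sph^1$.

\begin{prop}\label{dual}
For every admissible pair, $\sigma z\cdot\nabla\chi+A:M\leq\mathfrak e$ as measures on $(0,\infty)\times\Omega$.
\end{prop}
\textbf{Proof:} It is enough to test the inequality with $\vartheta(t)\zeta(x)$, where $\vartheta\in C_c^\infty(0,T)$ and $\zeta\in C^\infty(\Omega)$ are nonnegative and $\zeta$ is supported in a ball of radius $1/8$. Near this ball we use orthonormal coordinates $(x_1,x_2)$ in which $As\cdot s=2as_1s_2$. All the sums over $k$ below are restricted to $t_k\leq T+1$.

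By averaging over $t_0$ and using \eqref{ubounds}, we can choose $t_0(\ee)$ such that
\begin{equation}\label{shift}
\ee\sum_k\|\rho u(t_k)\|_{L^1}^2\leq C_T .
\end{equation}
Let $g_\ee$ be given by Proposition \ref{equi} for this choice, and let $g_k$ be its value on $J_k$.

\medskip\noindent\emph{Step 1: strips.} Let $S_k=\{g_k=1\}\cap{\rm supp}\,\zeta$. Denote by $i_1(x_1)$ and $i_2(x_2)$ the indicator functions of the projections of this compact set on the two axes, and let $\ell_k=\int i_1+\int i_2\leq1$.

Let $\tilde\zeta$ be a cut-off function equal to $1$ on the support of $\zeta$ and supported in the concentric ball of radius $1/4$. On every line that meets $S_k$, the function $\tilde\zeta g_k$ has variation at least $2$. Thus $\ell_k\leq C\|g_k\|_{W^{1,1}}$, and
\begin{equation}\label{Lsmall}
L_\ee:=\ee\sum_k\ell_k\to0 .
\end{equation}

\medskip\noindent\emph{Step 2: the strips carry no shear stress.} We claim that
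\begin{equation}\label{noshear}
\iint\vartheta\zeta\,(i_1+i_2)\,\ee\,\d_1c\,\d_2c\;dx\,dt\to0,
\end{equation}
where on $J_k$ the functions $i_1,i_2$ are those associated with $S_k$. Set
$$
H_j(x_j)=\int_{-\infty}^{x_j}i_j,\qquad w_k=\zeta\,\big(H_2(x_2),H_1(x_1)\big).
$$
The function $\div w_k=H_2\d_1\zeta+H_1\d_2\zeta$ is bounded by $C\ell_k$, and its gradient is bounded by $C$. Its $C^{1/2}$ norm is therefore at most $C\ell_k^{1/2}$. By the Schauder estimates on $\Omega$, the divergence-free field $\varphi_k=w_k-\nabla\Delta^{-1}\div w_k$ satisfies
$$
\|\varphi_k\|_{L^\infty}\leq C\ell_k,\qquad
\nabla\varphi_k=\zeta\begin{pmatrix}0&i_2\\ i_1&0\end{pmatrix}+O(\ell_k^{1/2})\quad\mbox{in }L^\infty .
$$
In particular $\|\nabla\varphi_k\|_{L^\infty}\leq C$ and $\|\nabla\varphi_k\|_{L^2}\leq C\ell_k^{1/2}$.

We use \eqref{weakmom} on $J_k$ with the time-independent test function $\vartheta(t_k)\varphi_k$, and we sum over $k$. Replacing $\vartheta(t_k)$ by $\vartheta(t)$ in the capillary term costs $O(\ee)$. By the Cauchy-Schwarz inequality and $\ell_k^2\leq\ell_k$, the absolute value of the integral in \eqref{noshear} is at most a constant times
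$$
\ee+L_\ee^{1/2}\big(1+\|\nabla u\|_{L^2(L^2)}\big)+\beta\|\sqrt\rho\,u\|^2_{L^2(0,T+1;L^2)}+\frac\beta\ee\,L_\ee^{1/2}\Big(\ee\sum_k\|\rho u(t_k)\|_{L^1}^2\Big)^{1/2}.
$$
This goes to zero by \eqref{ubounds}, \eqref{shift} and \eqref{Lsmall}, since $\beta\leq C\ee$.

\medskip\noindent\emph{Step 3: a pointwise inequality.} Define
$$
z_\ee=\Big(z_1\big(1-\tfrac12i_2\big),\,z_2\big(1-\tfrac12i_1\big)\Big),\qquad a_\ee=a\Big(1-\frac{i_1+i_2}2\Big).
$$
We check that, at every point,
\begin{equation}\label{adm}
z_\ee\cdot s+2a_\ee s_1s_2\leq1\qquad\mbox{for all }s\in\Sph^1 .
\end{equation}
Let $f(s_1,s_2)=z\cdot s+2as_1s_2$, so that $f\leq1$ on $\Sph^1$. The left-hand side of \eqref{adm} equals:
\begin{itemize}
\item $f(s_1,s_2)$ if $i_1=i_2=0$;
\item $\frac34f(s_1,s_2)+\frac14f(s_1,-s_2)$ if $i_1=1$ and $i_2=0$, and symmetrically if $i_1=0$ and $i_2=1$;
\item $\frac12f(s_1,s_2)+\frac14f(s_1,-s_2)+\frac14f(-s_1,s_2)$ if $i_1=i_2=1$.
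\end{itemize}
This proves \eqref{adm}. Averaging it over $\pm s$ gives $2a_\ee s_1s_2\leq1$ on $\Sph^1$, that is $|a_\ee|\leq1$.

At points where $g_\ee<1$, we replace $\ee|\nabla c|^2$ by $p_\ee$, with an error at most $\xi_\ee$. Since $|\nabla\psi(c)|$ is either $p_\ee$ or $0$, the two inequalities just obtained, taken at $s=n_\ee$, give
$$
z_\ee\cdot\nabla\psi(c)+2a_\ee\,\ee\,\d_1c\,\d_2c\leq p_\ee+\xi_\ee\leq e_\ee+\xi_\ee .
$$
On $S_k$ we have $a_\ee=0$, hence $|z_\ee|\leq1$, and the same left-hand side is at most $e_\ee$. By Proposition \ref{equi},
\begin{equation}\label{almost}
\iint\vartheta\zeta\,\big(z_\ee\cdot\nabla\psi(c)+2a_\ee\,\ee\,\d_1c\,\d_2c\big)\leq\iint\vartheta\zeta\,e_\ee+o(1).
\end{equation}
The field $z_\ee$ is divergence-free and bounded. By \eqref{Lsmall}, it converges to $z$ in $L^1$ on the support of $\vartheta\zeta$. Hence
$$
\iint\vartheta\zeta\,z_\ee\cdot\nabla\psi(c)=-\iint\vartheta\,\psi(c)\,z_\ee\cdot\nabla\zeta\longrightarrow-\sigma\iint\vartheta\,\chi\,z\cdot\nabla\zeta .
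$$
By \eqref{noshear}, the second term on the left of \eqref{almost} converges to $\int\vartheta\zeta\,A:dM$. The proposition follows. $\blacksquare$

\medskip\noindent\textbf{End of the proof of Theorem \ref{th2}.} By \eqref{MM}, the measures $\nabla\chi$ and $M$ are absolutely continuous with respect to $\mathfrak e$. Write $\sigma\nabla\chi=b\,\mathfrak e$ and $M-\frac12(\tr M)I=N\mathfrak e$. Let $\mathcal K$ be the set of all pairs
$$
\Big(\int s\,d\pi,\ \int\big(s\otimes s-\tfrac12I\big)\,d\pi\Big),
$$
where $\pi$ is a probability measure on $\Sph^1$. This set is compact and convex, and it contains $0$. By separation, a pair $(b,N)$ with $N$ symmetric and traceless belongs to $\mathcal K$ if and only if $z\cdot b+A:N\leq1$ for every admissible $(z,A)$.

Applying Proposition \ref{dual} to a countable dense set of admissible pairs, we get $(b,N)\in\mathcal K$ almost everywhere with respect to $\mathfrak e$. A continuous surjection between compact metric spaces has a Borel right inverse. We can thus choose probability measures $\pi_{t,x}$ with moments $(b,N)(t,x)$, measurably in $(t,x)$. We set $V_t=\mathfrak e_t\otimes\pi_{t,x}$.

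Then (ii) holds. The second moment of $V_t$ differs from $M_t$ by a multiple of the identity, so the limit of \eqref{weakmom} is (iii) with $\cR=0$. The mass of $V_t$ is $\mathfrak e_t(\Omega)$, so the limit of \eqref{energy} is (iv). $\blacksquare$

\section{Appendix}

\subsection{Entire solutions}

\begin{prop}[\cite{Mo1,Mo3}]\label{modica}
Let $F\geq0$ be smooth, let $c$ be a bounded smooth solution of $\Delta c=F'(c)$ in $\R^d$, and let $e=\frac12|\nabla c|^2+F(c)$. Then $|\nabla c|^2\leq2F(c)$, and
$$
\frac d{dR}\Big(R^{1-d}\int_{B_R}e\Big)\geq R^{-d}\int_{B_R}\Big(F(c)-\frac12|\nabla c|^2\Big)\geq R^{-d}\int_{B_R}\big||\nabla c|^2-\sqrt{2F(c)}|\nabla c|\big| .
$$
\end{prop}
The gradient bound is the theorem of \cite{Mo1}. The first inequality is the monotonicity formula of \cite{Mo3}, obtained by multiplying the equation by $y\cdot\nabla c$. The second one follows from $X(Y-X)\leq\frac12(Y^2-X^2)$ for $0\leq X\leq Y$.

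\subsection{A compactness lemma}

\begin{lem}\label{ell}
Let $-\Delta q_n+\alpha^2q_n=\alpha^2r_n$ in $(0,1)\times\R^d$. Assume that, for some $C$ and $N$ and for every $R\geq1$,
$$
\limsup_{n\to\infty}\|(r_n,q_n)\|_{L^2((0,1)\times B_R)}\leq CR^N .
$$
Assume also that $\d_\tau r_n=\div f_n+f_n'$, with $f_n$ and $f_n'$ bounded in $L^1((0,1)\times B_R)$ for every $R$. Then a subsequence of $q_n$ converges in $L^2(0,1;H^1(B_R))$ for every $R$.
\end{lem}
\textbf{Proof:} Let $\phi_R\in C_c^\infty(B_{2R})$ satisfy $0\leq\phi_R\leq1$ and $\phi_R=1$ on $B_R$. By the Aubin-Lions-Simon lemma \cite{Si}, $\phi_Rr_n$ is relatively compact in $L^2(0,1;H^{-1}(\R^d))$. Hence $q_n^R=\alpha^2(\alpha^2-\Delta)^{-1}(\phi_Rr_n)$ is relatively compact in $L^2(0,1;H^1(\R^d))$.

The difference $w=q_n-q_n^R$ solves $\Delta w=\alpha^2w$ in $B_R$. Test this equation with $\zeta^2e^{-\alpha|y|}w$, where $\zeta$ is a cut-off between $B_{R-1}$ and $B_R$. For $R\geq2$ we obtain
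$$
\|w\|_{H^1(B_{R/2})}\leq Ce^{-\alpha R/4}\|w\|_{L^2(B_R)} .
$$
Therefore $\limsup_n\|q_n-q_n^R\|_{L^2(0,1;H^1(B_{R/2}))}\leq CR^Ne^{-\alpha R/4}$, which goes to zero as $R\to\infty$. A diagonal argument concludes the proof. $\blacksquare$

\begin{thebibliography}{99}
\bibitem{Ab} H. Abels, On generalized solutions of two-phase flows for viscous incompressible fluids, \textit{Interfaces Free Bound.} \textbf{9} (2007), 31--65.
\bibitem{ADKK} H. Abels, J. Daube, C. Kraus, D. Kr\"oner, The sharp-interface limit for the Navier-Stokes-Korteweg equations, preprint (2019), doi:10.34657/8285.
\bibitem{AFM} H. Abels, J. Fischer, M. Moser, Approximation of classical two-phase flows of viscous incompressible fluids by a Navier-Stokes/Allen-Cahn system, arXiv:2311.02997.
\bibitem{AL} H. Abels, D. Lengeler, On sharp interface limits for diffuse interface models for two-phase flows, \textit{Interfaces Free Bound.} \textbf{16} (2014), 395--418.
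\bibitem{Ch} F. Charve, Convergence of a low order non-local Navier-Stokes-Korteweg system: the order-parameter model, arXiv preprint (2013).
\bibitem{CRW} N. Chaudhuri, C. Rohde, F. Wendt, Weak-strong uniqueness and relaxation limit for a Navier-Stokes-Korteweg model, preprint (2025).
\bibitem{Chen} X. Chen, Global asymptotic limit of solutions of the Cahn-Hilliard equation, \textit{J. Differential Geom.} \textbf{44} (1996), 262--311.
\bibitem{DL} R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, \textit{Invent. Math.} \textbf{98} (1989), 511--547.
\bibitem{DM} R. J. DiPerna, A. Majda, Reduced Hausdorff dimension and concentration-cancellation for two-dimensional incompressible flow, \textit{J. Amer. Math. Soc.} \textbf{1} (1988), 59--95.
\bibitem{DGKR} W. Dreyer, J. Giesselmann, C. Kraus, C. Rohde, Asymptotic analysis for Korteweg models, \textit{Interfaces Free Bound.} \textbf{14} (2012), 105--143.
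\bibitem{FNP} E. Feireisl, A. Novotn\'y, H. Petzeltov\'a, On the existence of globally defined weak solutions to the Navier-Stokes equations, \textit{J. Math. Fluid Mech.} \textbf{3} (2001), 358--392.
\bibitem{FH} J. Fischer, S. Hensel, Weak-strong uniqueness for the Navier-Stokes equation for two fluids with surface tension, \textit{Arch. Ration. Mech. Anal.} \textbf{236} (2020), 967--1087.
\bibitem{GLT} J. Giesselmann, C. Lattanzio, A. E. Tzavaras, Relative energy for the Korteweg theory and related Hamiltonian flows in gas dynamics, \textit{Arch. Ration. Mech. Anal.} \textbf{223} (2017), 1427--1484.
\bibitem{Ha} B. Haspot, Existence of global weak solution for compressible fluid models with a capillary tensor for discontinuous interfaces, arXiv:0803.1930.
\bibitem{HKK} K. Hermsd\"orfer, C. Kraus, D. Kr\"oner, Interface conditions for limits of the Navier-Stokes-Korteweg model, \textit{Interfaces Free Bound.} \textbf{13} (2011), 239--254.
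\bibitem{HT} J. E. Hutchinson, Y. Tonegawa, Convergence of phase interfaces in the van der Waals-Cahn-Hilliard theory, \textit{Calc. Var. Partial Differential Equations} \textbf{10} (2000), 49--84.
\bibitem{Il} T. Ilmanen, Convergence of the Allen-Cahn equation to Brakke's motion by mean curvature, \textit{J. Differential Geom.} \textbf{38} (1993), 417--461.
\bibitem{Li} P.-L. Lions, \textit{Mathematical topics in fluid mechanics, Vol. 2: Compressible models}, Oxford University Press, 1998.
\bibitem{LT} Y. Liu, Y. Tonegawa, The sharp interface limit of the two-dimensional Navier-Stokes/Allen-Cahn system as a Brakke flow, arXiv:2611.04631.
\bibitem{Mo1} L. Modica, A gradient bound and a Liouville theorem for nonlinear Poisson equations, \textit{Comm. Pure Appl. Math.} \textbf{38} (1985), 679--684.
\bibitem{Mo2} L. Modica, The gradient theory of phase transitions and the minimal interface criterion, \textit{Arch. Ration. Mech. Anal.} \textbf{98} (1987), 123--142.
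\bibitem{Mo3} L. Modica, Monotonicity of the energy for entire solutions of semilinear elliptic equations, in \textit{Partial differential equations and the calculus of variations, Vol. II}, Birkh\"auser, 1989, 843--850.
\bibitem{OW} F. Oschmann, F. Wendt, Global-in-time existence of finite energy weak solutions to a relaxed Navier-Stokes-Korteweg model, arXiv:2608.12969.
\bibitem{Pl} P. I. Plotnikov, Generalized solutions to a free boundary problem of motion of a non-Newtonian fluid, \textit{Siberian Math. J.} \textbf{34} (1993), 704--716.
\bibitem{Ro} C. Rohde, A local and low-order Navier-Stokes-Korteweg system, \textit{Contemp. Math.} \textbf{526} (2010), 315--337.
\bibitem{Si} J. Simon, Compact sets in the space $L^p(0,T;B)$, \textit{Ann. Mat. Pura Appl.} \textbf{146} (1987), 65--96.
\end{thebibliography}
\end{document}
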